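# When is one Lévy forest a subtree of another?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Delmas and Voisin constructed prunings that turn one Lévy tree into another, and suggested that more general prunings should exist. We give a necessary and sufficient condition for one compact Lévy forest to be obtainable from another by any pruning whatsoever. It is a differential inequality for one convex function of a real variable. We deduce an explicit classification of the prunings that preserve the initial population, and a new family of prunings indexed by Bernstein functions. Every compact Lévy tree contains a Brownian continuum random tree, and a critical Lévy forest of finite variance contains the Brownian forest with the same variance.

## 1. Introduction

### The problem

A branching mechanism is a function
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell),$$
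with $\alpha,\beta\ge0$ and $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$. We always assume Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$, which makes the Lévy tree compact.

Let $N$ be the excursion measure of the $\psi$-Lévy tree, on the space $\mathbb T$ of compact rooted real trees [DL1, DL2]. Let $H$ denote the height. The function $v(h)=N(H>h)$ satisfies $\int_{v(h)}^\infty d\lambda/\psi(\lambda)=h$. For $x>0$, the Lévy forest $\mathcal F(\psi,x)\in\mathbb T$ is obtained by gluing at their roots the atoms of a Poisson process of intensity $xN$. Objects attached to a second mechanism $\psi_0$ carry the index $0$.

Write $T\preceq T'$ if $T$ has a root-preserving isometric embedding in $T'$. We say that $\mathcal F(\psi,x)$ **can be pruned to** $\mathcal F(\psi_0,x_0)$ if they can be coupled so that $\mathcal F(\psi_0,x_0)\preceq\mathcal F(\psi,x)$ almost surely. The pruning rule may be random and may depend on the whole forest. We determine when this is possible.

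### Previous results

Two constructions relating different mechanisms were known.

* Abraham, Delmas and Voisin [ADV] cut the tree at independent marks on its skeleton and nodes. This gives a pruning whenever $\psi_0-\psi$ is a Bernstein function. They note that their procedure leaves $\beta$ unchanged, "which might imply that more general prunings exist" [ADV, §1.3]. The construction was extended to supercritical trees and to families of mechanisms in [AD, BH].
* Curien and Haas [CH] showed that for $1<\gamma<\gamma_0\le2$ the $\gamma$-stable tree contains a randomly rescaled $\gamma_0$-stable tree. This is not a case of [ADV].

The order $\preceq$ is also used in [DW] to grow Galton–Watson forests into a Lévy forest. To my knowledge, no necessary and sufficient condition was known.

### The criterion

Let $\mathcal I$ be the set of Borel $\preceq$-increasing functions $F:\mathbb T\to[0,1]$ that vanish on $\{H\le\varepsilon\}$ for some $\varepsilon>0$. The **profile** of the pair $(\psi_0,\psi)$ is
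$$\Gamma(s)=\inf\{N[F]:F\in\mathcal I,\ N_0[F]=s\},\qquad s\ge0 .$$
It is convex because $\mathcal I$ is convex, and $\Gamma(0)=0$. Taking $F=\mathbf 1_{\{H>h\}}$ gives
$$\Gamma(v_0(h))\le v(h),\tag{1}$$
so $\Gamma$ is finite. We shall characterize $\Gamma$ without reference to trees.

A **test family** on $(0,S)$ is a sequence $f=(f_n)_{n\ge2}$ of symmetric Borel functions $f_n:(0,S)^n\to[0,1]$ that are nonincreasing in each variable and satisfy
$$f_{n+1}(t_1,\dots,t_{n+1})\ge f_n(t_1,\dots,t_n).$$
For a convex function $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$, and for $0\le s\le S$, put
$$R_{\psi,G}(s;S,f)=\psi(G(s))-\sum_{n\ge2}\frac{|\psi^{(n)}(G(S))|}{n!}\int_{(s,S)^n}f_n\,dG^{\otimes n}.\tag{2}$$
The sum is $0$ if $G(S)=0$. Call $G$ **admissible** if
$$R_{\psi,G}(s;S,f)\le G'(s)\,R_{\psi_0,\mathrm{id}}(s;S,f)\tag{3}$$
for all $S>0$, all test families $f$ on $(0,S)$, and all $s\in(0,S)$ at which $G$ is differentiable.

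Informally, subtrees are ranked by labels $t$, with intensity $dt$ in the small forest and $dG(t)$ in the large one. Inequality (3) compares the two mechanisms at a single branch point.

**Theorem A.**

1. The profile $\Gamma$ is the largest admissible function.
2. $\mathcal F(\psi,x)$ can be pruned to $\mathcal F(\psi_0,x_0)$ if and only if $x_0/x\le\Gamma'(0+)$. Equivalently, some admissible $G$ satisfies $G(s)\ge (x_0/x)s$ for all $s$.
3. If $x_0/x<\Gamma'(\infty)$, then $\mathcal F(\psi_0,x_0)\preceq\mathcal F(\psi,x)$ has positive probability under some coupling. If $x_0/x>\Gamma'(\infty)$, it has probability zero under every coupling.

### Explicit consequences

The forest $\mathcal F(\psi,x)$ has about $xv(h)$ trees of height greater than $h$ as $h\to0$. So, for equal initial masses, $v_0(h)\sim v(h)$ says that a pruning keeps asymptotically all of them. This is the metric form of the requirement in [ADV] that the initial population be unchanged. It is automatic when $\beta_0=\beta>0$. Write $\bar\pi(r)=\pi((r,\infty))$.

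**Theorem B.** The following are equivalent.

* (a) $\mathcal F(\psi,x)$ can be pruned to $\mathcal F(\psi_0,x)$, and $v_0(h)\sim v(h)$ as $h\to0$.
* (b) $(\psi_0(\lambda)-\psi(\lambda))/\lambda$ is completely monotone.
* (c) $\beta_0=\beta$, $\ \bar\pi_0\le\bar\pi$, and $\int_0^\infty(\bar\pi-\bar\pi_0)\,dr\le\alpha_0-\alpha$.

The prunings of [ADV] correspond to $\pi_0\le\pi$. Condition (c) allows nodes to shrink as well as to disappear, and allows nothing else. Without $v_0\sim v$ there are very different prunings.

**Theorem C.** Suppose that $\psi'+a=\psi_0'\circ\varphi$, where $a\ge0$ and $\varphi$ is a Bernstein function. Then $\Gamma(\varphi(\lambda))\ge\lambda$ for all $\lambda\ge0$. In particular, if $\varphi(0)=0$ and $\varphi'(0)\le1$, then $\mathcal F(\psi,x)$ can be pruned to $\mathcal F(\psi_0,x)$.

The next theorem shows that the Brownian tree is the smallest Lévy tree. It also settles how pruning can change $\beta$.

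**Theorem D.** Let $\psi$ be arbitrary.

1. If $\psi_0(\lambda)=\beta_0\lambda^2$, then
$$\Gamma'(0+)=\frac{\beta_0}{\sup_{\lambda>0}\psi(\lambda)/\lambda^2},\qquad \Gamma'(\infty)=\frac{\beta_0}{\beta}\in(0,\infty].$$
Thus $\mathcal F(\psi,x)$ can be pruned to $\mathcal F(\beta_0\lambda^2,x)$ if and only if $\psi(\lambda)\le\beta_0\lambda^2$ for all $\lambda$.
2. For every $\beta_0>\beta$ there is $\alpha_0$ such that $\mathcal F(\psi,x)$ can be pruned to $\mathcal F(\alpha_0\lambda+\beta_0\lambda^2,x)$. It cannot be pruned to any $\mathcal F(\psi_0,x)$ with $\beta_0<\beta$.
3. Under $N$, let $\mathbf m$ be the mass measure of $T$. Mark leaves $y$ with labels $t>0$ by a Poisson process of intensity $\mathbf m(dy)\,\psi'(t)\,dt$, and let $\tau$ be the smallest label. At each branch point keep only the two child subtrees whose smallest labels are least. Let $T^\circ$ be the closed subtree spanned by the surviving marks. Given $\tau$,
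$$T^\circ\overset{d}{=}\frac{|W|}{\psi'(\tau)}\cdot\mathcal T,$$
where $\mathcal T$ is Aldous' continuum random tree and $W$ is an independent standard Gaussian variable.

The rule in part 3 is the one Curien and Haas use for stable trees.

**Theorem E.**

1. Let $\psi=\lambda^\gamma$ and $\psi_0=\lambda^{\gamma_0}$ with $1<\gamma<\gamma_0\le2$. Then $\Gamma=v\circ v_0^{-1}$. The $\gamma_0$-stable tree conditioned to have height $1$ can be coupled as a subtree of the $\gamma$-stable tree conditioned to have height $1$, with no rescaling.
2. Let $\psi,\psi_0$ be regularly varying at infinity with indices $\gamma,\gamma_0\in(1,2]$. If $\gamma<\gamma_0$, then $\Gamma'(\infty)=\infty$. If $\gamma>\gamma_0$, then $\Gamma\equiv0$.

We do not treat noncompact trees, or the boundary case $x_0/x=\Gamma'(\infty)$ of Theorem A(3).

## 2. Preliminaries

The space $\mathbb T$ is Polish for the rooted Gromov–Hausdorff distance [EPW]. The partial order $\preceq$ is closed, since isometric embeddings between convergent sequences of compact spaces have subsequential limits. An *up-set* is a Borel set whose indicator is increasing. We use three known facts.

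**Strassen's theorem** [S, KKO]. Let $\mu_0,\mu$ be finite measures of equal mass on a Polish space with a closed partial order. If $\mu_0(A)\le\mu(A)$ for all up-sets $A$, they have a coupling carried by the order relation.

**Branching property** [DL2, Theorem 4.2]. The *subtrees above level $t$* are the closures of the components of the set of points of height greater than $t$. Under $N$ there is exactly one subtree above level $0$. For $t>0$, given the local time mass $Z_t$, the subtrees above level $t$ form a Poisson process of intensity $Z_tN$. Moreover $u_t(\lambda)=N[1-e^{-\lambda Z_t}]$ solves $\partial_tu_t=-\psi(u_t)$ with $u_{0+}(\lambda)=\lambda$.

**Galton–Watson subtrees** [DL1, Theorem 3.2.1]. Let $T^\lambda$ be spanned by the root and a Poisson set of leaves of intensity $\psi(\lambda)\mathbf m$. The event that this set is nonempty has $N$-measure $\lambda$. Given this event, $T^\lambda$ is a finite Galton–Watson tree with exponential edge lengths of rate $\psi'(\lambda)$ and offspring generating function
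$$r+\frac{\psi(\lambda(1-r))}{\lambda\psi'(\lambda)}.$$
Let $M^\lambda$ be $\lambda$ times the law of this tree. Since $\mathbf m$ has full support, $T^\lambda$ increases to a dense subtree of $T$ as $\lambda\to\infty$.

For $n\ge2$ and $0\le z\le\lambda$,
$$|\psi^{(n)}(\lambda)|=(-1)^n\psi^{(n)}(\lambda)=2\beta\mathbf 1_{\{n=2\}}+\int\ell^ne^{-\lambda\ell}\pi(d\ell),\tag{4}$$
$$\psi(\lambda-z)=\psi(\lambda)-z\psi'(\lambda)+\sum_{n\ge2}\frac{|\psi^{(n)}(\lambda)|}{n!}z^n.\tag{5}$$
The function $\psi(\lambda)/\lambda^2$ decreases to $\beta$. Since $hv(h)=\int_1^\infty v(h)^2/\psi(rv(h))\,dr$, we get
$$\lim_{h\to0}hv(h)=\frac1\beta,\qquad \lim_{h\to\infty}hv(h)=\frac1{\sup_\lambda\psi(\lambda)/\lambda^2}.\tag{6}$$

Throughout, $G$ is convex and nonnegative with $G(0)=0$. Hence it is nondecreasing and locally Lipschitz.

**Lemma 1.** Let $\nu_0^k\to\nu_0$ and $\nu^k\to\nu$ weakly, as finite measures on $\mathbb T$. Suppose that $\nu^k(A)\ge G(\nu_0^k(A))-\varepsilon_k$ for all up-sets $A$, with $\varepsilon_k\to0$. Then $\nu(A)\ge G(\nu_0(A))$ for all up-sets $A$.

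*Proof.* Take compact sets $K_0\subset A$ and $K\subset A^c$. Since the order is closed, they have open neighbourhoods $U_0,U$ such that no element of $U_0$ is below an element of $U$.

The upward closure of a compact subset of $U_0$ is closed and avoids $U$. By inner regularity, $\nu^k(U^c)\ge G(\nu_0^k(U_0))-\varepsilon_k$. The portmanteau theorem gives
$$\nu(K^c)\ge\nu(U^c)\ge G(\nu_0(U_0))\ge G(\nu_0(K_0)).$$
Conclude by inner regularity. ∎

## 3. Every admissible function lies below the profile

The first step replaces trees by real labels. It is a form of Steiner symmetrization.

**Lemma 2.** Let $\nu_0,\nu$ be measures on a countable set $E\subset\mathbb T$, of masses $S$ and $\lambda=G(S)$. Suppose that $\nu(A)\ge G(\nu_0(A))-D$ for all up-sets $A$.

For $n\ge1$, let $A_n\subset E^n$ be increasing in each coordinate. Suppose that inserting any entry anywhere in a tuple of $A_n$ gives a tuple of $A_{n+1}$.

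Then there are symmetric Borel functions $f_n:(0,S)^n\to[0,1]$, $n\ge1$, with the two monotonicity properties of a test family, such that $f_1=\mathbf 1_{(0,\nu_0(A_1))}$ and
$$\nu_0^{\otimes n}(A_n)=\int f_n\,dt^{\otimes n},\qquad \nu^{\otimes n}(A_n)\ge\int f_n\,dG^{\otimes n}-n\lambda^{n-1}D .$$

*Proof.* For $j=1,\dots,n$ in turn, replace each section $B\subset E$ in coordinate $j$ by the interval $(0,\nu_0(B))\subset(0,S)$. This operation preserves inclusion. So at every stage the set is decreasing in its real coordinates and increasing in its tree coordinates. In particular, each section that we replace is an up-set of $E$.

With $\nu_0$ on tree coordinates and $dt$ on real ones, a step preserves the measure of the set. With $\nu$ and $dG$, a step increases the measure by at most $\lambda^{n-1}D$. The final set $A_n^*\subset(0,S)^n$ therefore satisfies both integral relations.

The procedure maps a cylinder over $A_n$, with one free coordinate in any position, to the corresponding cylinder over $A_n^*$. Since it preserves inclusion, the sets $A_n^*$ inherit the insertion property. Let $f_n$ be the average of $\mathbf 1_{A_n^*}$ over permutations of the coordinates. ∎

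**Proposition 3.** If $G$ is admissible, then $G\le\Gamma$.

*Proof.* We may assume $G\not\equiv0$. Fix $S$ with $\lambda=G(S)>0$.

*Discretization.* For small $\delta>0$ put
$$w_0=\delta\psi(\lambda),\qquad w_1=1-\delta\psi'(\lambda),\qquad w_n=\delta|\psi^{(n)}(\lambda)|/n!\quad(n\ge2).$$
These weights are nonnegative. By (5),
$$\sum_nw_nz^n=z+\delta\psi(\lambda-z),\qquad \sum_n nw_n\lambda^{n-1}=1-\delta\alpha\le1.\tag{7}$$

Let $[T_1,\dots,T_n]$ be a segment of length $\delta$, rooted at one end, with $T_1,\dots,T_n$ glued to the other end. Let $\nu^0$ put mass $\lambda$ on the one-point tree. Let $\nu^{m+1}$ be the image of $\sum_{n\ge0}w_n(\nu^m)^{\otimes n}$ under $[\,\cdot\,]$. Each $\nu^m$ has mass $\lambda$ and is carried by a countable set. Define $\nu_0^m$ in the same way from $(\psi_0,S)$, and set
$$D_m=\sup_{A\text{ up-set}}\big(G(\nu_0^m(A))-\nu^m(A)\big)\ge0 .$$
Then $D_0=0$. We claim that
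$$D_{m+1}\le D_m+C\delta^2,\tag{8}$$
with $C$ independent of $m$ and $\delta$.

*One generation.* Fix an up-set $A$. If it contains the bare segment of length $\delta$, it has full mass for both $\nu^{m+1}$ and $\nu_0^{m+1}$, and contributes $0$ to $D_{m+1}$.

Otherwise apply Lemma 2 to $\nu_0^m$, $\nu^m$ and
$$A_n=\{(T_1,\dots,T_n):[T_1,\dots,T_n]\in A\}.$$
Put $s=\nu_0^m(A_1)$. Then $f_n=1$ whenever some coordinate is less than $s$. By (7), these configurations contribute
$$\sum_nw_n\big(\lambda^n-(\lambda-G(s))^n\big)=G(s)-\delta\psi(G(s))$$
to $\sum_{n\ge1} w_n\int f_n\,dG^{\otimes n}$. The other configurations contribute $\delta$ times the sum in (2). Write $R=R_{\psi,G}(\cdot\,;S,f)$ and $R_0=R_{\psi_0,\mathrm{id}}(\cdot\,;S,f)$. We obtain
$$\nu^{m+1}(A)\ge G(s)-\delta R(s)-D_m,\qquad y:=\nu_0^{m+1}(A)=s-\delta R_0(s).$$

The functions $R$ and $R_0$ are bounded and Lipschitz on $[0,S]$, uniformly in $f$. Indeed $G$ is Lipschitz there, and
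$$\sum_{n\ge2}\frac{|\psi^{(n)}(\lambda)|}{(n-1)!}\lambda^{n-1}=\psi'(\lambda)-\alpha,$$
with the analogous identity for $(\psi_0,S)$.

Thus $|y-s|\le C_1\delta$. By (3), $R(s)\le G'(r)R_0(s)+C\delta$ at every differentiability point $r\in(0,S)$ with $|r-s|\le C_1\delta$. Average this over $r$ between $s$ and $y$, or use any one such $r$ if $y=s$. This gives
$$G(y)\le G(s)-\delta R(s)+C\delta^2,$$
which proves (8).

*Passage to the limit.* The measure $\nu^m/\lambda$ is the law of the first $m$ generations of a Galton–Watson tree with offspring law $(w_n\lambda^{n-1})_{n\ge0}$ and edges of length $\delta$. Merge the chains of single children in the untruncated tree. The result has exactly the offspring law of $T^\lambda$. Its edge lengths are $\delta$ times independent geometric variables of parameter $\delta\psi'(\lambda)$.

Take $m=\lfloor\delta^{-3/2}\rfloor$ and let $\delta\to0$. Since $m\delta\to\infty$, we have $\nu^m\to M^{G(S)}$ and $\nu_0^m\to M_0^S$ weakly. By (8), $D_m\to0$. Lemma 1 gives $M^{G(S)}(A)\ge G(M_0^S(A))$ for every up-set $A$.

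Since $T^\lambda\preceq T$, we have $N(A)\ge M^{G(S)}(A)$. As $S\to\infty$, the restriction of $M_0^S$ to $\{H>\varepsilon\}$ converges weakly to that of $N_0$. By Lemma 1 again, $N(A)\ge G(N_0(A))$ for every up-set $A\subset\{H>\varepsilon\}$. For $F\in\mathcal I$, Jensen's inequality now yields
$$N[F]=\int_0^1N(F>r)\,dr\ge\int_0^1G\big(N_0(F>r)\big)\,dr\ge G(N_0[F]).\qquad∎$$

## 4. The profile is admissible

To give trees labels, we need nearly optimal functions that are nested. We obtain them by the uncrossing argument of submodular optimization.

**Lemma 4.** Let $0<s_0<\dots<s_k$. There are $F_0\le\dots\le F_k$ in $\mathcal I$ with $(N_0[F_j],N[F_j])$ arbitrarily close to $(s_j,\Gamma(s_j))$ for every $j$.

*Proof.* Let $c_j$ be the right derivative of $\Gamma$ at $s_j$. By convexity,
$$J_j(F)=N[F]-\Gamma(s_j)-c_j(N_0[F]-s_j)\ge0\qquad(F\in\mathcal I).$$
If $c_i=c_j$, then $J_i=J_j$. For $i\le j$,
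$$J_i(F\wedge F')+J_j(F\vee F')=J_i(F)+J_j(F')-(c_j-c_i)N_0[(F-F')_+].\tag{9}$$

Choose $F_j$ with $N_0[F_j]=s_j$ and $J_j(F_j)\le\eta$. Consider a maximal block of indices with equal slopes. By (9), the minimum and the maximum of the $F_j$ in this block have $J_j=O(\eta)$. Replace each $F_j$ in the block by the convex combination of these two functions whose $N_0$-integral is $s_j$. The functions are now ordered within each block, and still $J_j(F_j)=O(\eta)$.

For $i<j$ in different blocks, (9) gives $N_0[(F_i-F_j)_+]=O(\eta)$. Finally replace $F_i$ by $\min_{j\ge i}F_j$. Then $N_0[F_i]=s_i-O(\eta)$ and
$$\Gamma(N_0[F_i])\le N[F_i]\le\Gamma(s_i)+O(\eta).$$
Let $\eta\to0$. ∎

**Lemma 5.** Let $g$ be bounded and continuous on $[0,\infty)$, and suppose that $g(z)/z^2\to c\in\mathbb R$ as $z\to0$. Then
$$\lim_{t\to0}t^{-1}N[g(Z_t)]=2\beta c+\int g\,d\pi.$$

*Proof.* The Laplace transform at $\lambda\ge0$ of the finite measure $t^{-1}(1-e^{-z})^2N(Z_t\in dz)$ is
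$$t^{-1}\big(2u_t(\lambda+1)-u_t(\lambda)-u_t(\lambda+2)\big).$$
It tends to $\psi(\lambda)-2\psi(\lambda+1)+\psi(\lambda+2)$, which is the Laplace transform of $2\beta\delta_0+(1-e^{-z})^2\pi(dz)$. So the measures converge weakly. Integrate the bounded continuous function $g(z)/(1-e^{-z})^2$. ∎

**Proof of Theorem A(1).** By Proposition 3, it remains to prove (3) for $G=\Gamma$. Fix $S$, $f$, and a differentiability point $s\in(0,S)$. Take a grid $s=s_0<\dots<s_k=S$ with midpoints $m_1,\dots,m_k$, and functions $F_j$ from Lemma 4.

Given a tree $T$ and $t>0$, attach independent uniform variables $V_i\in(0,1)$ to the subtrees $T_i$ above level $t$. The *class* of $T_i$ is the least $j$ with $V_i<F_j(T_i)$, if there is one. By compactness, only finitely many subtrees have a class. Define a score:

* it is $1$ if some subtree has class $0$;
* otherwise, if the classes present are $j_1,\dots,j_n$ with multiplicity, it is $f_n(m_{j_1},\dots,m_{j_n})$ when $n\ge2$, and $0$ when $n\le1$.

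Let $F^t(T)$ be the expected score. An embedding $T\preceq T'$ sends distinct subtrees above level $t$ into distinct subtrees above level $t$. Give matched subtrees the same uniform variable. In passing from $T$ to $T'$, classes can only decrease and new classed subtrees may appear, so the score cannot decrease. Hence $F^t\in\mathcal I$, and
$$N[F^t]\ge\Gamma(N_0[F^t]).\tag{10}$$

Put $b_0=N[F_0]$ and $b_j=N[F_j-F_{j-1}]$. Under $N$ and given $Z_t$, the class counts are independent Poisson variables with means $Z_tb_j$. Therefore $N[F^t]=u_t(b_0)+N[g_b(Z_t)]$, where
$$g_b(z)=e^{-z(b_0+\dots+b_k)}\sum_{n\ge2}\frac{z^n}{n!}I_n(b),\qquad I_n(b)=\sum_{j_1,\dots,j_n=1}^kf_n(m_{j_1},\dots,m_{j_n})\,b_{j_1}\cdots b_{j_n}.$$
This expression is continuous in $b$, by dominated convergence and the bound $g_b(z)\le1-e^{-z\sum_j b_j}$. The same formula holds under $N_0$, with a vector $a$ in place of $b$.

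By Lemma 4, we may therefore take in (10) the exact values
$$a_0=s,\quad a_j=s_j-s_{j-1},\qquad b_0=\Gamma(s),\quad b_j=\Gamma(s_j)-\Gamma(s_{j-1}).$$
Both sides then tend to $\Gamma(s)$ as $t\to0$. Compare their terms of order $t$, using Lemma 5 and (4):
$$-\psi(\Gamma(s))+\sum_{n\ge2}\frac{|\psi^{(n)}(\Gamma(S))|}{n!}I_n(b)\ \ge\ \Gamma'(s)\Big(-\psi_0(s)+\sum_{n\ge2}\frac{|\psi_0^{(n)}(S)|}{n!}I_n(a)\Big).$$
The sum on the left is absent if $\Gamma(S)=0$.

A bounded coordinatewise monotone function is continuous Lebesgue-almost everywhere, and $d\Gamma$ is absolutely continuous. Letting the mesh of the grid tend to $0$ gives (3), by dominated convergence. ∎

**Proof of Theorem A(2) and A(3).** Suppose that $C=\sup_{s\ge0}(x_0s-x\Gamma(s))$ is finite. Let $\mu_0$ and $\mu$ be the restrictions of $x_0N_0$ and $xN$ to $\{H>\varepsilon\}$. Then $\mu_0(A)\le\mu(A)+C$ for all up-sets $A$.

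Adjoin to $\mathbb T$ an isolated greatest element, and give it $\mu$-mass $C$. Add mass to $\mu_0$ at the one-point tree to equalize the total masses. Strassen's theorem gives an ordered coupling of these measures.

Take a Poisson process of pairs with this coupling as its intensity. With probability $e^{-C}$ it never uses the greatest element. So the two forests, with their trees of height at most $\varepsilon$ removed, are nested with probability at least $e^{-C}$. As $\varepsilon\to0$, these couplings have a subsequential weak limit. Since $\preceq$ is closed, the full forests are nested with probability at least $e^{-C}$.

We have $C=0$ if $x_0/x\le\Gamma'(0+)$, and $C<\infty$ if $x_0/x<\Gamma'(\infty)$. This proves both existence statements.

Conversely, suppose that the pruning exists. Write $T_i$ for the subtrees above level $0$. For $F\in\mathcal I$, the functional $Y=\sum_iF(T_i)$ is increasing, so taking means gives $x_0N_0[F]\le xN[F]$. Hence $x_0/x\le\Gamma'(0+)$.

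Finally, suppose that $x_0/x>\Gamma'(\infty)$. Choose $F$ with $N_0[F]=s$ and $N[F]\le\Gamma'(\infty)s+1$. The mean of $Y$ is $x_0s$ for $\mathcal F(\psi_0,x_0)$, and at most $x\Gamma'(\infty)s+x$ for $\mathcal F(\psi,x)$. Both variances are $O(s)$. By Chebyshev's inequality, the probability of nesting is $O(1/s)$ under every coupling. Let $s\to\infty$. ∎

## 5. Proof of Theorem B

Put $\chi=\psi_0-\psi$. We first show that $\mathrm{id}$ is admissible if and only if (b) holds.

Let $a_n$ be the mean of $f_n$ over $(s,S)^n$. The sequence $(a_n)_{n\ge2}$ is nondecreasing with values in $[0,1]$, and every such sequence arises from constant functions. For $G=\mathrm{id}$, (3) reads
$$\chi(s)-\sum_{n\ge2}a_n\frac{\chi^{(n)}(S)}{n!}(s-S)^n\ge0 .$$
Each such sequence is a mixture of the sequences $\mathbf 1_{\{n>k\}}$, $1\le k\le\infty$. So admissibility means that $\chi\ge0$ and that, for all $k\ge1$ and $0<s<S$,
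$$0\le\sum_{n=0}^k\frac{\chi^{(n)}(S)}{n!}(s-S)^n=\frac{(S-s)^{k+1}}{k!}\,(-1)^k\,\partial_S^k\,\frac{\chi(S)}{S-s}.$$
The equality is Leibniz's rule. Thus $\mathrm{id}$ is admissible exactly when $S\mapsto\chi(S)/(S-s)$ is completely monotone on $(s,\infty)$ for every $s>0$.

Letting $s\to0$ gives (b). Conversely, under (b),
$$\frac{\chi(S)}{S-s}=\frac{\chi(S)}S\Big(1+\frac s{S-s}\Big)$$
is a product of completely monotone functions.

*(a)⇒(b).* Theorem A gives $\Gamma'(0+)\ge1$, and (1) gives $\Gamma'(\infty)\le1$. So $\Gamma=\mathrm{id}$, and $\mathrm{id}$ is admissible.

*(b)⇒(a).* The pruning exists by Theorem A. Put $c=\alpha_0-\alpha$. By (b), $\psi(\lambda)\le\psi_0(\lambda)\le\psi(\lambda)+c\lambda$, so $v_0\le v$. By convexity of $\psi$, the function $w(h)=e^{-ch}v(h)$ satisfies
$$-w'=cw+e^{-ch}\psi(e^{ch}w)\ge cw+\psi(w)\ge\psi_0(w).$$
Since $w(0+)=\infty$, we get $\int_{w(h)}^\infty d\lambda/\psi_0(\lambda)\ge h$. Hence $e^{-ch}v\le v_0\le v$.

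*(b)⇔(c).* We have
$$\psi(\lambda)/\lambda=\alpha+\beta\lambda+\int_0^\infty(1-e^{-\lambda r})\bar\pi(r)\,dr.$$
By Bernstein's theorem, (b) means that $\chi(\lambda)/\lambda=\alpha_0-\alpha-\int(1-e^{-\lambda r})\mu(dr)$ for a positive measure $\mu$ on $(0,\infty)$ of mass at most $\alpha_0-\alpha$. By uniqueness of the Lévy–Khintchine representation, this is (c). ∎

## 6. Proof of Theorem C

Separating the smallest coordinate, write the sum in (2) as $\int_s^SP_{\psi,G}(t)\,dG(t)$, where
$$P_{\psi,G}(t)=\sum_{n\ge1}\frac{|\psi^{(n+1)}(G(S))|}{n!}\int_{(t,S)^n}f_{n+1}(t,\cdot)\,dG^{\otimes n}.$$

**Lemma 6.** Let $G$ vanish exactly on $[0,s_*]$. It is admissible if both of the following hold:

* (i) $\psi(G(s))\le G'(s)\psi_0(s)$ at differentiability points $s>s_*$;
* (ii) $P_{\psi,G}(t)\ge P_{\psi_0,\mathrm{id}}(t)$ for all $s_*<t<S$ and all $f$.

Condition (i) holds if $\psi'\circ G\le\psi_0'$ on $(s_*,\infty)$.

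*Proof.* At differentiability points $s\le s_*$ we have $G(s)=G'(s)=0$, and (3) is trivial. For $s>s_*$, use (i), (ii) and the inequality $dG(t)\ge G'(s)\,dt$ on $(s,S)$. For the last assertion,
$$\psi(G(s))=\int_{s_*}^s\psi'(G(t))\,G'(t)\,dt\le G'(s)\psi_0(s).\qquad∎$$

**Lemma 7.** Suppose that $\psi'-\kappa\,\psi_0'\circ\varphi$ is constant, where $\kappa\ge1$ and $\varphi$ is a Bernstein function. Put $s_*=\varphi(0)$. Let $G=0$ on $[0,s_*]$ and $G=\varphi^{-1}$ on $[s_*,\infty)$. Then $G$ is convex and satisfies (ii).

*Proof.* By Grey's condition, $\psi'$ is unbounded. So $\varphi$ is unbounded, strictly increasing and concave, and $G$ is well defined and convex.

Let $\eta$ be a Bernstein function and $\mu$ a finite measure of mass $|\mu|>0$. Define the *cluster measure*
$$K_{\eta,\mu}=\sum_{n\ge1}\frac{|\eta^{(n)}(|\mu|)|}{n!}\,\mu^{\otimes n},$$
viewed as a measure on nonempty finite multisets $\xi$. By Taylor's formula, for measurable $q$ with values in $[0,1]$,
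$$\int\Big(1-\prod_{y\in\xi}(1-q(y))\Big)K_{\eta,\mu}(d\xi)=\eta(\mu[q])-\eta(0).\tag{11}$$
These generating functionals determine $K_{\eta,\mu}$.

Fix $S>s_*$, and restrict $dG$ and $dt$ to $(s_*,S)$. Let $K=K_{\varphi,dG}$ and $\eta=\psi_0'(s_*+\cdot)$. Under $K_{\eta,K}$ we obtain a finite collection of clusters. Let $\xi$ be their union, and let $\xi_0$ consist of their minima. Then $\xi_0\subset\xi$ and $\min\xi_0=\min\xi$.

Apply (11) twice. The generating functional of $\xi$ is
$$\psi_0'\big(\varphi(\textstyle\int q\,dG)\big)-\psi_0'(\varphi(0)).$$
So $\xi$ has distribution $\kappa^{-1}K_{\psi',dG}$.

Also, (11) gives $K(\min\le t)=\varphi(G(t))-s_*=t-s_*$. So $\xi_0$ has distribution $K_{\eta,dt}$, whose weights are $|\psi_0^{(n+1)}(S)|/n!$. Since a test family increases when points are added,
$$P_{\psi,G}(t)=\kappa\,K_{\eta,K}\big[f(t,\xi);\ \min\xi>t\big]\ge K_{\eta,K}\big[f(t,\xi_0);\ \min\xi_0>t\big]=P_{\psi_0,\mathrm{id}}(t).\qquad∎$$

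Under the hypothesis of Theorem C, Lemma 7 applies with $\kappa=1$, and $\psi'\circ G\le\psi_0'$ on $(s_*,\infty)$. By Lemma 6, $G$ is admissible, so $\Gamma(\varphi(\lambda))\ge\lambda$. If $\varphi(0)=0$ and $\varphi'(0)\le1$, then $G\ge\mathrm{id}$ and Theorem A gives the pruning. ∎

## 7. Proof of Theorem D

*Part 1.* Theorem C with $\varphi=\psi'/(2\beta_0)$ gives
$$\frac{\Gamma(\varphi(\lambda))}{\varphi(\lambda)}\ge\frac{2\beta_0\lambda}{\psi'(\lambda)}.$$
Letting $\lambda\to\infty$ gives the lower bound on $\Gamma'(\infty)$. Letting $\lambda\to0$ gives the lower bound on $\Gamma'(0+)$ when $\alpha=0$; when $\alpha>0$ the claimed value is $0$. Since $v_0(h)=1/(\beta_0h)$, the matching upper bounds follow from (1) and (6).

*Part 2.* Choose $\varepsilon>0$ with $\beta+\frac12\int_{(0,\varepsilon]}\ell^2\pi(d\ell)\le\beta_0$, and put
$$\alpha_0=\alpha+\int_{(\varepsilon,\infty)}\ell\,\pi(d\ell).$$
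Let $\psi_1$ have triplet $(\alpha_0,\beta,\pi|_{(0,\varepsilon]})$. By Theorem B, $\mathcal F(\psi,x)$ can be pruned to $\mathcal F(\psi_1,x)$.

Next, $\psi_1'=\alpha_0+2\beta_0\varphi$ for a Bernstein function $\varphi$ with $\varphi(0)=0$ and $\varphi'(0)\le1$. Theorem C prunes $\mathcal F(\psi_1,x)$ to $\mathcal F(\alpha_0\lambda+\beta_0\lambda^2,x)$. Compose the two couplings.

If $\beta_0<\beta$, then (1) and (6) give $\Gamma'(\infty)\le\beta_0/\beta<1$, so no pruning exists.

*Part 3.* The marks with label at most $\lambda$ span $T^\lambda$, and $N(\tau\le t)=t$. Label each edge of $T^\lambda$ by the smallest label above it.

Given $\tau\le\lambda$, the label of the root edge is uniform on $(0,\lambda)$. This edge has $n\ge2$ children with probability $|\psi^{(n)}(\lambda)|\lambda^{n-1}/(n!\,\psi'(\lambda))$. The labelled subtrees above it are independent copies of the whole labelled tree, so their root labels are independent and uniform. On the event that the edge branches, the two smallest child labels $t<u$ therefore have density
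$$\frac1{\lambda\psi'(\lambda)}\sum_{n\ge2}\frac{|\psi^{(n)}(\lambda)|}{(n-2)!}(\lambda-u)^{n-2}=\frac{\psi''(u)}{\lambda\psi'(\lambda)}.$$

It follows that the surviving part of $T^\lambda$ is a multitype Galton–Watson tree. An edge of label $t$ splits into edges of labels $t$ and $u\in(t,\lambda)$ with probability $\psi''(u)\,du/\psi'(\lambda)$, and otherwise ends in a leaf.

Change labels to $\theta=\psi'(t)$, and put $\Theta=\psi'(\lambda)$. Edge lengths are exponential of rate $\Theta$. An edge of label $\theta$ splits into labels $\theta$ and $\theta'\in(\theta,\Theta)$ with probability $d\theta'/\Theta$. These rules do not involve $\psi$. Letting $\lambda\to\infty$, the law of $T^\circ$ given $\psi'(\tau)=\theta$ is the same for every $\psi$.

We identify it using $\psi=\lambda^2/2$. Here $T$ is binary, so $T^\circ=T$. By Itô's description of the Brownian excursion measure, the mass $\sigma$ has density $(2\pi)^{-1/2}r^{-3/2}$, and given $\sigma$ the tree is $\sqrt\sigma\,\mathcal T$. Given the tree, $\tau$ has density $\sigma\theta e^{-\sigma\theta^2/2}$. Hence, given $\tau=\theta$, the mass has density $\theta(2\pi r)^{-1/2}e^{-r\theta^2/2}$. This is the law of $W^2/\theta^2$. ∎

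## 8. Proof of Theorem E

*Part 1.* Here $v(h)=((\gamma-1)h)^{-1/(\gamma-1)}$. Put $G=v\circ v_0^{-1}$. Its inverse $\varphi$ is a multiple of $\lambda^{(\gamma-1)/(\gamma_0-1)}$, which is a Bernstein function. Moreover,
$$\psi'=\kappa\,\psi_0'\circ\varphi,\qquad \kappa=\frac{\gamma(\gamma_0-1)}{\gamma_0(\gamma-1)}>1 .$$
Differentiating $G(v_0(h))=v(h)$ gives equality in Lemma 6(i). By Lemmas 6 and 7, $\Gamma\ge G$. By (1), $\Gamma=G$.

Let $E=\{1<H\le1+\varepsilon\}$ and let $A$ be an up-set. Apply the definition of $\Gamma$ to the up-set $(A\cap E)\cup\{H>1+\varepsilon\}$. Since $\Gamma\circ v_0=v$, convexity gives
$$N(A\cap E)\ge\Gamma'(v_0(1+\varepsilon))\,N_0(A\cap E),\qquad N(E)\le\Gamma'(v_0(1))\,N_0(E).$$
So $N(A\mid E)\ge N_0(A\mid E)-o(1)$ as $\varepsilon\to0$, uniformly in $A$. By scaling, these conditional laws converge weakly to the laws of the trees of height $1$. Lemma 1 and Strassen's theorem give the coupling.

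*Part 2.* We use the monotone density theorem, Karamata's theorems and Potter's bounds [BGT, §§1.5, 1.7]. The function $v$ is regularly varying at $0$ with index $-1/(\gamma-1)$. If $\gamma>\gamma_0$, then $v/v_0\to0$ at $0$, and (1) gives $\Gamma\equiv0$.

Now let $\gamma<\gamma_0$.

**Step 1: removing large jumps.** By (2) and (4), the contribution of $\pi_0|_{(1,\infty)}$ to $R_{\psi_0,\mathrm{id}}(s;S,f)$ is at least $\int_{(1,\infty)}(s\ell-1)\,\pi_0(d\ell)$. This is nonnegative for $s\ge1$. The admissible function constructed below vanishes on $[0,1]$. We may therefore delete this part of $\pi_0$, which does not change $\gamma_0$. So assume that $\pi_0$ is carried by $(0,1]$.

**Step 2: comparing node sizes.** For large $s$, define $\Lambda(s)$ by $\psi'(\Lambda(s))=\psi_0'(s)$. Then
$$\frac{s\Lambda'(s)}{\Lambda(s)}\longrightarrow p=\frac{\gamma_0-1}{\gamma-1}>1 .$$
Let $U(d\ell)=2\beta\delta_0(d\ell)+\ell^2\pi(d\ell)$, and write $U(r)=U([0,r])$. Let $L_\lambda$ have law $e^{-\lambda\ell}U(d\ell)/\psi''(\lambda)$. Define $U_0$ and $L^0_s$ in the same way from $\psi_0$. We claim that, in the stochastic order,
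$$L_s^0\le\Lambda'(s)L_{\Lambda(s)}\qquad\text{for all large }s.\tag{12}$$

Put $\lambda=\Lambda(s)$, $X=\lambda L_\lambda$ and $X_0=sL_s^0$. Fix $q\in(1,p)$. It suffices to show that, for large $s$,
$$\mathbb P(X_0>qz)\le\mathbb P(X>z)\qquad\text{for all }z>0.\tag{13}$$
The function $U$ is regularly varying at $0$ with index $2-\gamma>0$, and $U(1/\lambda)\asymp\psi''(\lambda)$. The same holds for $U_0$, with index $2-\gamma_0\ge0$. Fix $\varepsilon>0$ with $2\varepsilon<\gamma_0-\gamma$ and $(1-\varepsilon)q>1+\varepsilon$. The constants below do not depend on $z$ or on large $s$.

*Small $z$.* For $z\le1$, Potter's bounds give
$$\mathbb P(X\le z)\le Cz^{2-\gamma-\varepsilon},\qquad \mathbb P(X_0\le z)\ge cz^{2-\gamma_0+\varepsilon}.$$
So (13) holds for $z\le z_1$, for some fixed $z_1>0$.

*Large $z$.* Since $X_0\le s$, we need only consider $1\le z\le s$. In this range $z/\lambda\to0$ uniformly. Therefore
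$$\mathbb P(X>z)\ge e^{-(1+\varepsilon)z}\,\frac{U((1+\varepsilon)z/\lambda)-U(z/\lambda)}{\psi''(\lambda)}\ge ce^{-(1+\varepsilon)z}.$$
Markov's inequality gives
$$\mathbb P(X_0>qz)\le e^{-(1-\varepsilon)qz}\,\frac{\psi_0''(\varepsilon s)}{\psi_0''(s)}\le Ce^{-(1-\varepsilon)qz}.$$
So (13) holds for $z\ge z_2$, for some fixed $z_2$.

*Intermediate $z$.* By their Laplace transforms, $X$ and $X_0$ converge in law to gamma variables of shapes $2-\gamma$ and $2-\gamma_0$, where shape $0$ means the constant $0$. The limits satisfy (13) strictly, and the tails converge uniformly on $[z_1,z_2]$. This proves (13), and hence (12).

**Step 3: an admissible function.** Choose $s_*\ge1$ such that (12) holds on $[s_*,\infty)$. Since $\Lambda'=\psi_0''/(\psi''\circ\Lambda)$,
$$(\log\Lambda')'(s)=\Lambda'(s)\,\mathbb E L_{\Lambda(s)}-\mathbb E L^0_s\ge0 .$$
So $\Lambda$ is convex on $[s_*,\infty)$. Put $\lambda_*=\Lambda(s_*)$ and $\tilde\psi=\psi(\lambda_*+\cdot)-\psi(\lambda_*)$. Let $G=\Lambda-\lambda_*$ on $[s_*,\infty)$, and $G=0$ on $[0,s_*]$.

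We check Lemma 6 for the pair $(\psi_0,\tilde\psi)$. Condition (i) holds because $\tilde\psi'\circ G=\psi_0'$ on $(s_*,\infty)$. For (ii), separate the smallest integration variable $u$ and use (4):
$$P_{\tilde\psi,G}(t)=\int_t^S\psi''(\Lambda(u))\,\Lambda'(u)\,\mathbb E f(t,u,\Pi_u)\,du,$$
$$P_{\psi_0,\mathrm{id}}(t)=\int_t^S\psi_0''(u)\,\mathbb Ef(t,u,\Pi^0_u)\,du .$$
Here $\Pi_u$ and $\Pi_u^0$ are Poisson processes on $(u,S)$ with random intensities $L_{\Lambda(u)}\Lambda'(r)\,dr$ and $L_u^0\,dr$. The factors in front of the expectations are equal. By (12) and the convexity of $\Lambda$, the processes can be coupled so that $\Pi_u^0\subset\Pi_u$. This proves (ii).

Let $\tilde N$ be the excursion measure of $\tilde\psi$. Theorem A gives $\tilde N[F]\ge G(N_0[F])$ for $F\in\mathcal I$. Finally, $\tilde\psi-\psi$ is a Bernstein function, so Section 5 gives $N[F]\ge\tilde N[F]$. Hence $\Gamma\ge G$. Since $p>1$, we conclude that $\Gamma'(\infty)=\infty$. ∎
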